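\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\title{\bf A short classification of the solutions to the Hessian one equation with finitely many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gálvez, Martínez and Mira that describes, in terms of slit maps, all solutions to $\det(D^2\phi)=1$ in the plane with $n$ points removed. The map $w\mapsto w+\nabla\phi(w)$ is a global conformal parameter that opens each singularity into a compact convex set, and the slit maps can be read off from it. The proof uses only textbook facts on holomorphic and convex functions. It also determines exactly when two solutions are equivalent, including a scale parameter omitted in the original statement.
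\end{abstract}

\section{Introduction}

K. Jörgens proved in \cite{Jor1} that the Monge-Ampère equation
\begin{equation}\label{monge}
\phi_{xx}\phi_{yy}-\phi_{xy}^2=1
\end{equation}
has no entire solutions other than quadratic polynomials, and in \cite{Jor2} he found its solutions in the once punctured plane. The case of $n$ punctures was settled by Gálvez, Martínez and Mira \cite{GMM}. They built a solution from the vertical and horizontal slit maps of any pointed domain with $n$ boundary curves, and showed that there are no others up to equiaffine transformations.

Their proof determines the conformal type of a solution one end at a time, by a removability criterion at the punctures and by the results of Ferrer, Martínez and Milán \cite{FMM2} at infinity. It then applies Koebe's uniformization theorem. Finally it takes from \cite{FMM2} the order of the pole of the holomorphic data and an asymptotic expansion of $\phi$. See \cite{MaMi} for a survey of these methods. Jin and Xiong \cite{JiXi} later classified the solutions in higher dimensions by their point masses, using Alexandrov solutions and the asymptotics of Caffarelli and Li \cite{CaLi}. For several punctures in the plane they refer to \cite{GMM}, and we know of no other proof of the description by slit maps.

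Here we give a proof that needs no analysis of isolated singularities, no previous result on exterior domains, no regularity theory, and no uniformization beyond the Riemann mapping theorem. Write $w=x+iy$ and $\nabla\phi=\phi_x+i\phi_y$. The point is that Lewy's map $w\mapsto w+\nabla\phi(w)$ has an inverse that extends continuously to the whole plane, singularities included. This handles all the ends at once.

The ingredients are known. Nitsche \cite{Nit} proved Jörgens' theorem with Lewy's map, which has also been used in exterior domains \cite{FMM1,FMM2,LLY}. Its inverse is the proximal map of Minty and Moreau \cite{Min,Mor}. The convex extension across a puncture is in \cite[Proposition 2.1]{JiXi}, and the use of slit maps is the idea of \cite{GMM}. The map $W$ of Section 2 is the harmonic map onto a punctured plane of Duren and Hengartner \cite{DuHe}. We deduce its injectivity from the classical univalence of the slit maps in all directions, and claim no novelty for that argument. The convex sets of Section 3 are those in Schiffer's theorem on the sum of the two slit maps \cite{Sch}. What we need from these works is proved below.

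Let us fix the terminology. A \emph{global solution} with singular set $\Sigma=\{a_1,\dots,a_n\}$ is a $\mathcal C^2$ solution to \eqref{monge} in $\C\setminus\Sigma$ that has no $\mathcal C^1$ extension across any $a_j$. Its Hessian is definite, and as in \cite{GMM} we take it to be positive, changing the sign of $\phi$ if necessary. Global solutions are preserved by the transformations $\phi\mapsto\wt\phi$ given by
\begin{equation}\label{equi}
\wt\phi(Aw+b)=(\det A)\,\phi(w)+\ell(w),
\end{equation}
where $A$ is real linear with $\det A>0$, $b\in\C$, and $\ell$ is an affine function. Those with $\det A=1$ are the \emph{equiaffine transformations} of \cite{GMM}. The others are obtained by composing these with the \emph{dilations} $\wt\phi(rw)=r^2\phi(w)$, $r>0$.

One point of the original statement has to be corrected. The bijection between solutions and conformal classes of domains is stated in \cite{GMM} modulo equiaffine transformations alone. However, a dilation preserves the conformal class and can change the equiaffine class, as we check in Section 4. One must therefore either divide by dilations too, or record a scale at the marked point. Theorem \ref{main} contains both versions.

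Section 2 constructs the examples, and Section 3 proves that they exhaust the global solutions and decides when two of them are equivalent. In Section 4 we recover the two theorems of Jörgens.

\section{Construction of the examples from slit maps}

For real $\mathcal C^1$ functions $x,y,u,v$ on a surface we have
\begin{equation}\label{wedge}
d(u+iy)\wedge d(x+iv)=(du\wedge dx+dv\wedge dy)+i\,(du\wedge dv-dx\wedge dy).
\end{equation}
If $x,y$ are coordinates, the right side vanishes exactly when $u_y=v_x$ and $u_xv_y-u_yv_x=1$, that is, when $u+iv$ is locally the gradient of a solution to \eqref{monge}. This classical identity will be used once in each direction.

A \emph{pointed domain} $(\Omega,z_0)$ is a bounded domain $\Omega\subset\C$, whose boundary consists of $n\geq1$ disjoint analytic Jordan curves $C_1,\dots,C_n$, together with a point $z_0\in\Omega$. We put $\Omega^*=\Omega\setminus\{z_0\}$. Call $f$ a \emph{slit function with residue $c\in\C$} if $f-c/(z-z_0)$ is bounded and holomorphic in $\Omega$, and $\Re f$ tends to a constant at each $C_j$. Slit functions form a real vector space, and they extend holomorphically across $\partial\Omega$ by Schwarz reflection. The next lemma is classical (see \cite[Chapter 6, \S5]{Ahl}), and we include its proof for completeness.

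\begin{lem}\label{slit}
A slit function with residue $c$ is constant if $c=0$, and injective if $c\neq0$. For every $c\in\C$ there is one, and it is unique up to an additive constant.
\end{lem}

\begin{proof}
Let $f:\Omega\to\C\cup\{\infty\}$ be a non-constant slit function. Its boundary values lie in a finite union $S$ of compact vertical segments. The complement of $S$ in the sphere is connected, so by the argument principle $f$ takes each value outside $S$ as many times as it takes $\infty$. Since $f$ is open and $S$ has no interior, some such value is taken. Hence $c\ne0$, and each value outside $S$ is taken once. If two points had the same image, then disjoint neighbourhoods of them would cover a common open set, and some value outside $S$ would be taken twice. This proves the first assertion, and uniqueness follows by subtraction.

For existence, take $t\in\R^{n-1}$, put $t_n=0$, and let $H$ be the harmonic function in $\Omega$ with boundary values $t_j-\Re\bigl(c/(z-z_0)\bigr)$ on $C_j$. The periods of its conjugate along a homology basis of $\Omega$ define an affine map $\R^{n-1}\to\R^{n-1}$ of the variable $t$. At a zero of this map $H=\Re g$ with $g$ holomorphic, and bounded by reflection, so $c/(z-z_0)+g$ is a slit function. The linear part of the map is the one obtained for $c=0$, and it is injective by the first assertion. So a zero exists.
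\end{proof}

Let $p$ and $iq$ be slit functions with residues $1$ and $i$, and put
\[
W=\Re p+i\Im q,\qquad V=\Re q+i\Im p .
\]
By Lemma \ref{slit}, the pair $(p,q)$ is characterized up to additive constants by the conditions
\begin{equation}\label{pair}
\begin{gathered}
p-\frac1{z-z_0}\ \text{ and }\ q-\frac1{z-z_0}\ \text{ are bounded and holomorphic in }\Omega,\\
W\text{ tends to a constant }a_j\text{ at each }C_j .
\end{gathered}
\end{equation}
In particular, $W$ and $V$ differ from $1/(z-z_0)$ by bounded functions.

\begin{teo}\label{ejes}
The set $\Sigma=\{a_1,\dots,a_n\}$ has $n$ distinct points, and $W$ is an orientation preserving diffeomorphism from $\Omega^*$ onto $\C\setminus\Sigma$. There is a global solution $\phi$ with singular set $\Sigma$ such that $\nabla\phi\circ W=V$.
\end{teo}

\begin{proof}
Suppose that $W(z)=W(z')$ with $z\neq z'$. Then $p(z)-p(z')$ and $iq(z)-iq(z')$ are both purely imaginary. So there are real numbers $s,t$, not both zero, for which $f=sp+itq$ has $f(z)=f(z')$. But $f$ is a slit function with residue $s+it\ne0$, and this contradicts Lemma \ref{slit}. If $dW(\xi)=0$ for a tangent vector $\xi\neq0$, the same argument with $dp(\xi)$ and $i\,dq(\xi)$ gives an injective holomorphic function with a critical point, which is also impossible. Thus $W$ is a diffeomorphism onto an open set $U$. Its Jacobian $J=\Re(p'\overline{q'})$ is positive near $z_0$, hence everywhere.

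As a map into the sphere, $W$ is continuous on $\overline\Omega$, so $U\cup\Sigma\cup\{\infty\}$ is compact. Hence $U\setminus\Sigma$ is open and closed in $\C\setminus\Sigma$, and equals it. No $a_j$ lies in $U$, since otherwise the continuity of $W^{-1}$ would make a sequence tending to $C_j$ converge in $\Omega^*$. So $U=\C\setminus\Sigma$. The first homology groups of $\Omega^*$ and $U$ have ranks $n$ and $\#\Sigma$, so the $a_j$ are distinct.

Write $u+iv=V\circ W^{-1}$ on $\C\setminus\Sigma$, so that $p$ and $q$ become $x+iv$ and $u+iy$. Since $dq\wedge dp=0$, the form $u\,dx+v\,dy$ is closed by \eqref{wedge}. Its coefficients are bounded near $a_j$, so its period along a small circle of radius $r$ about $a_j$ is $O(r)$, and therefore zero. Thus $u\,dx+v\,dy=d\phi$, and $\phi$ solves \eqref{monge} by \eqref{wedge}. Its Hessian, seen as the quadratic form $du\,dx+dv\,dy$, is positive because
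\begin{equation}\label{metric}
W^*(D^2\phi)=\Re(dp\,d\overline q)=J\,|dz|^2 .
\end{equation}
Finally, if $\phi$ were $\mathcal C^1$ at $a_j$, then $p=x+iv$ would be constant along $C_j$. As $p$ is holomorphic across $C_j$ and is not constant, this cannot happen.
\end{proof}

We call $\phi$ the \emph{example} associated to $(\Omega,z_0)$. The additive constants in $p$, $q$ and $\phi$ only change it by a transformation \eqref{equi} with $A$ the identity. In terms of $G=p+q$ and $F=p-q$ we have
\begin{equation}\label{fg}
W=\tfrac12(G+\overline F),\qquad V=\tfrac12(G-\overline F),
\end{equation}
and integrating $d(\phi\circ W)=\Re(\overline V\,dW)$ gives
\[
\phi\circ W=\tfrac18\left(|G|^2-|F|^2+2\Re(GF)\right)-\tfrac12\Re\int F\,dG .
\]
So these are exactly the examples of \cite{GMM}.

\section{The classification of global solutions}

We can now state the theorem of \cite{GMM}, with the scale taken into account.

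\begin{teo}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] Every global solution with $n$ singularities is the image of an example of Theorem \ref{ejes} under an equiaffine transformation.
\item[(ii)] A transformation \eqref{equi} with $\det A=\lambda$ takes the example of $(\Omega,z_0)$ to that of $(\wt\Omega,\wt z_0)$ if and only if there is a biholomorphism $f:\Omega\to\wt\Omega$ with $f(z_0)=\wt z_0$ and $|f'(z_0)|^{-2}=\lambda$.
\end{enumerate}
Consequently, Theorem \ref{ejes} induces a bijection from the conformal classes of once punctured domains $\Omega^*$ with $n$ boundary curves onto the global solutions with $n$ singularities, modulo equiaffine transformations and dilations. The classes modulo equiaffine transformations alone correspond bijectively to the pointed domains modulo biholomorphisms with $|f'(z_0)|=1$.
\end{teo}

The dimension count of \cite{GMM} follows by the argument given there.

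\begin{cor}
For $n>1$, the global solutions with $n$ numbered singularities, modulo the transformations \eqref{equi}, are parametrized by an open subset of $\R^{3n-4}$.
\end{cor}

\begin{proof}
The correspondence constructed in the proof of (ii) respects the pairing of $C_j$ with $a_j$. By Koebe's theorem \cite[Chapter 15, \S7]{Con}, $\Omega^*$ can be mapped conformally onto the plane minus $n$ disjoint closed disks, with $z_0$ going to $\infty$, and the map is unique up to composition with $z\mapsto\alpha z+\beta$. Make the first disk the unit disk, and put the centre of the second on the positive real axis. There remain $2n-3$ real parameters for the centres and $n-1$ for the radii, and disjointness is an open condition.
\end{proof}

The proof of Theorem \ref{main} rests on the following lemma, which depends only on the positivity of the Hessian. Recall that the subdifferential $\partial\phi(w)$ of a convex function $\phi:\C\to\R$ is the set of $\xi\in\C$ such that $\phi(w')\geq\phi(w)+\langle\xi,w'-w\rangle$ for all $w'$. It is non-empty, compact and convex. It reduces to one point, the gradient, exactly when $\phi$ is differentiable at $w$. Also, a convex function that is differentiable in a disk is $\mathcal C^1$ there \cite[Theorems 23.4, 25.1 and 25.5]{Roc}.

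\begin{lem}\label{lewy}
Let $\phi$ be a global solution with singular set $\Sigma=\{a_1,\dots,a_n\}$. There are disjoint compact convex sets $K_1,\dots,K_n$, each with more than one point, such that $L(w)=w+\nabla\phi(w)$ is a $\mathcal C^1$ diffeomorphism from $\C\setminus\Sigma$ onto $D=\C\setminus\bigcup_jK_j$. Its inverse extends to a continuous map $X:\C\to\C$ with $X=a_j$ on $K_j$.
\end{lem}

\begin{proof}
The inequality $\phi(w')\geq\phi(w)+\langle\nabla\phi(w),w'-w\rangle$ holds whenever the segment $[w,w']$ misses $\Sigma$. Such pairs are dense, so it holds for all $w,w'\notin\Sigma$. The supremum of the tangent planes is therefore a convex extension of $\phi$ to $\C$, which we still call $\phi$. It is finite at $a_j$, because $a_j$ is the midpoint of two points outside $\Sigma$.

Given $\zeta\in\C$, the convex function $\phi(w)+\frac12|w-\zeta|^2$ tends to $+\infty$ with $|w|$, so it has a minimum point $w$. Its directional derivatives there are non-negative, which means that
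\begin{equation}\label{prox}
\zeta\in w+\partial\phi(w).
\end{equation}
If also $\zeta'\in w'+\partial\phi(w')$, adding the two subgradient inequalities gives $\langle\zeta-\zeta',w-w'\rangle\geq|w-w'|^2$, whence $|w-w'|\leq|\zeta-\zeta'|$. So \eqref{prox} has exactly one solution $w=X(\zeta)$, and $X$ is continuous.

The fibre of $X$ over $w\notin\Sigma$ is the point $L(w)$, and the fibre over $a_j$ is the compact convex set $K_j=a_j+\partial\phi(a_j)$. This set is not a point, since $\phi$ is not $\mathcal C^1$ at $a_j$. Finally, $dL=I+D^2\phi$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\phi$ be a global solution, and keep the notation of Lemma \ref{lewy}. For $\zeta\in\C$ write $X(\zeta)=x+iy$ and $\zeta-X(\zeta)=u+iv$, and put
\[
P(\zeta)=x+iv,\qquad Q(\zeta)=u+iy .
\]
These functions are continuous on $\C$, and $P+Q=\zeta$. On $D$ they are $\mathcal C^1$ and $u+iv=\nabla\phi\circ X$, so \eqref{wedge} gives $d\zeta\wedge dP=dQ\wedge dP=0$. This is the Cauchy-Riemann equation, so $P$ and $Q$ are holomorphic in $D$. Differentiating $P\circ L=x+i\phi_y$ and $Q\circ L=\phi_x+iy$ with respect to $y$, we find that $P'\neq0$ and that $h=Q'/P'$ satisfies
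\begin{equation}\label{hess}
h\circ L=\frac{1-i\phi_{xy}}{\phi_{yy}} .
\end{equation}

Thus $\Re h>0$. The function $(1-h)/(1+h)$ has modulus less than one, so it extends holomorphically to $\infty$, where its modulus is still less than one by the maximum principle. Hence $h(\infty)$ is finite and has positive real part. Since $X$ is bounded on bounded sets, $L(w)\to\infty$ as $w\to\infty$. By \eqref{hess} and \eqref{monge}, $D^2\phi$ then tends at infinity to a positive definite matrix $M$ with $\det M=1$.

Replacing $\phi$ from the start by its equiaffine image $\phi(M^{-1/2}w)$, we may assume that $M=I$. Then $h(\infty)=1$, and $P'=1/(1+h)$ tends to $1/2$. The Laurent series of $P$ now shows that
\begin{equation}\label{bounded}
P-\zeta/2=\zeta/2-Q\quad\text{is bounded}
\end{equation}
near $\infty$, and so on all of $D$ by continuity.

The complement of the domain $D\cup\{\infty\}$ has $n$ components, none of them a point. By $n$ applications of the Riemann mapping theorem \cite[Chapter 6, \S5]{Ahl}, there are a pointed domain $(\Omega,z_0)$ and a biholomorphism $g:\Omega\to D\cup\{\infty\}$ such that $g(z_0)=\infty$ and $g(z)$ approaches $K_j$ as $z$ approaches $C_j$. After rotating and rescaling $\Omega$, the residue of $g$ at $z_0$ is $2$.

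Put $p=P\circ g$ and $q=Q\circ g$. This pair satisfies the first condition in \eqref{pair} by \eqref{bounded}. It satisfies the second because $W=X\circ g$ tends to $a_j$ at $C_j$. Moreover $V=(u+iv)\circ g=\nabla\phi\circ W$. So $\phi$ is the example associated to $(\Omega,z_0)$.

\medskip

(ii) Let $f:\Omega\to\wt\Omega$ be a biholomorphism with $f(z_0)=\wt z_0$, and put $c=f'(z_0)$. Define $G=c\,\wt G\circ f$ and $F=\overline c\,\wt F\circ f$. Then $G-2/(z-z_0)$ and $F$ are bounded and holomorphic, and $G+\overline F=2c\,\wt W\circ f$ tends to a constant at each $C_j$. So $p=(G+F)/2$ and $q=(G-F)/2$ satisfy \eqref{pair}, and we may use them to build the example $\phi$ of $(\Omega,z_0)$. By \eqref{fg}, $W=c\,\wt W\circ f$ and $V=c\,\wt V\circ f$. Hence $\nabla\phi(w)=c\,(\nabla\wt\phi)(w/c)$, that is,
\[
\wt\phi(w/c)=|c|^{-2}\phi(w)+\text{constant}.
\]
This is a transformation \eqref{equi} with $\det A=|c|^{-2}$.

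Conversely, suppose that the two examples are related by \eqref{equi}, and let $T(w)=Aw+b$. Then $T^*(D^2\wt\phi)=(\det A)\,D^2\phi$. By \eqref{metric}, the orientation preserving diffeomorphism $f=\wt W^{-1}\circ T\circ W$ from $\Omega^*$ onto $\wt\Omega^*$ is conformal. It tends to $\wt z_0$ at $z_0$, so it extends to a biholomorphism $\Omega\to\wt\Omega$. Put $c=f'(z_0)$ and $\xi=1/(z-z_0)$. The identity $\wt W\circ f=T\circ W$ shows that $\xi/c-A\xi$ stays bounded as $\xi\to\infty$. Being real linear in $\xi$, it vanishes, and so $\det A=|c|^{-2}$.

\medskip

Finally, a biholomorphism $\Omega^*\to\wt\Omega^*$ is bounded, so it extends to $z_0$. It sends $z_0$ to the only isolated boundary point $\wt z_0$ of $\wt\Omega^*$. The two correspondences in the statement are therefore well defined and injective by (ii), and onto by (i).
\end{proof}

\section{Explicit solutions for at most one puncture}

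If there are no punctures, Lemma \ref{lewy} gives $D=\C$. The function $h$ in \eqref{hess} is then entire with positive real part, so it is constant and $\phi$ is quadratic. This is essentially Nitsche's proof \cite{Nit} of the first theorem of Jörgens.

For $n=1$, every pointed domain can be mapped onto exactly one disk $\{|z|<R\}$ by a biholomorphism with $f(z_0)=0$ and $|f'(z_0)|=1$. For this disk, \eqref{pair} is satisfied by
\[
p=\frac1z-\frac z{R^2},\quad q=\frac1z+\frac z{R^2},\qquad\text{so that}\qquad
W=\frac1z-\frac{\overline z}{R^2},\quad V=\frac1z+\frac{\overline z}{R^2}.
\]
Thus $V$ is a positive multiple of $W$, and $|V|^2=|W|^2+4/R^2$. The example is
\[
\phi_R(w)=\int_0^{|w|}\sqrt{t^2+4/R^2}\;dt ,
\]
and Theorem \ref{main} gives the second theorem of Jörgens \cite{Jor2}.

These functions also show that the scale cannot be left out of Theorem \ref{main}. They all come from the same conformal class, and they are dilations of one another. But $\partial\phi_R(0)$ is a disk of area $4\pi/R^2$, and equiaffine transformations preserve the areas of subdifferentials. So no two of them are equiaffinely equivalent.

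\end{document}
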